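\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cf}{{\rm cf}}
\newcommand{\pcf}{{\rm pcf}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\FBA}{{\rm FBA}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\Sort}{{\rm Sort}}
\newcommand{\Par}{{\rm Par}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\B}{{\bf B}}
\newcommand{\MM}{{\cal B}}
\newcommand{\HH}{{\cal H}}
\newcommand{\e}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}[1]{\hfill$\square_{#1}$\par\medskip}

\title{Odd and even cardinals, free calibers\\ and Maharam measure algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shelah proved that a regular $\lambda>2^{\aleph_0}$ is a free caliber of all
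measure algebras and of all countable products of free Boolean algebras, except
possibly when $\mu<\lambda\le 2^\mu$ for a strong limit $\mu$ of countable
cofinality. Our first theme is a ZFC theorem which applies inside these
intervals. If a set containing, roughly, every other regular cardinal below $\mu$
carries a scale, then the length of that scale is the only possible exception.

The second theme is that all the exceptions can disappear together. From a
$\kappa^{++}$-supercompact $\kappa$ we build a model in which pcf preserves the
parity of cardinals. There every regular $\lambda>2^\theta$ is a free caliber of
every product of $\theta$ free Boolean algebras, and every cardinal of uncountable
cofinality is a precaliber of every measure algebra. This answers two questions of
Shelah and one of Fremlin.
\end{abstract}

\bigskip
\centerline{\Large\bf Annotated Content}

\head{\S0. Introduction}

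\head{\S1. Separating points by few functions}

[We define thick sets of regular cardinals. From a scale of length $\tau$ on a thick
set we get, for $\lambda\ne\tau$, a function with small range which is one-to-one on
$\lambda$ out of any $\lambda$ small sets (1.3).]

\head{\S2. Getting independent subsets}

[We turn 1.3 into statements on free calibers, box products and Erd\H os--Rado
ideals (2.4). Singular cardinals are treated in 2.5.]

\head{\S3. When pcf preserves parity}

[We state the hypothesis Par and reduce the main theorem to its consistency with CH.]

\head{\S4. Preliminaries to the forcing}

[We construct a coherent sequence of normal measures such that the measures on
each cardinal have a common sequence of guiding functions (4.4).]

\head{\S5. The forcing}

[We define a Radin forcing with collapses, prove the Prikry property (5.4), and
show that the top cardinal stays regular (5.5).]

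\head{\S6. The two scales}

[We prove that Par holds in the resulting model (6.4).]

\setcounter{section}{-1}
\section{Introduction}

A cardinal $\lambda$ is a {\em free caliber} of a Boolean algebra $\B$ if every
subset of $\B$ of size $\lambda$ has an independent subset of size $\lambda$. It is a
{\em precaliber} of $\B$ if for all non-zero $a_\alpha\in\B$ ($\alpha<\lambda$)
there is $X\in[\lambda]^\lambda$ such that $\{a_\alpha:\alpha\in X\}$ is centered.
It is a {\em measure-precaliber} if the latter holds in every measure algebra for
the families whose measures are bounded away from $0$.

By Shelah \cite[2.1, 2.5, 6.4]{Sh620}, if $\chi=\chi^\theta<\lambda=\cf(\lambda)\le
2^\chi$ then $\lambda$ is a free caliber of every product of $\theta$ free Boolean
algebras and, for $\theta=\aleph_0$, of every measure algebra. Among the regular
$\lambda>2^\theta$, this and the $\Delta$-system lemma leave only those in the
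intervals $(\mu,2^\mu]$, where $\mu>\theta$ is a strong limit of cofinality at most
$\theta$. In such an interval the conclusion can fail. When $\cf(\mu)=\aleph_0$ and
$2^\mu=\mu^+$, Shelah obtains counterexamples from $(\lambda,J)$-sequences for the
Erd\H os--Rado ideals \cite[1.13, 3.6, 6.3]{Sh620}; for precalibers see also
Argyros and Tsarpalias \cite{AT}. For products of bounded or non-stationary ideals he
constructs such sequences without assuming $2^\mu=\mu^+$
\cite[\S5, \S9, \S10]{Sh620}. So one might expect ZFC to provide a counterexample at
some cardinal. We show that it does not.

\head{0.1 Main Theorem.} {\it If {\rm ZFC + GCH +} ``some $\kappa$ is
$\kappa^{++}$-supercompact'' is consistent, then so is {\rm ZFC} together with
$2^{\aleph_0}=\aleph_2$ and all of the following.
\begin{enumerate}
\item[\rm(A)] For every infinite $\theta$, every regular $\lambda>2^\theta$ is a free
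caliber of every product of $\theta$ free Boolean algebras, and a caliber of every
$(\le\theta)$-box product of discrete spaces of size at most $2^\theta$. Every
regular $\lambda>2^{\aleph_0}$ is a free caliber of the completion of every free
Boolean algebra.
\item[\rm(B)] An infinite cardinal $\lambda$ is a free caliber of every measure algebra
iff $\lambda>2^{\aleph_0}$ and $\cf(\lambda)>\aleph_0$.
\item[\rm(C)] Every infinite cardinal is a measure-precaliber. Every cardinal of
uncountable cofinality is a precaliber of every measure algebra.
\item[\rm(D)] If $\delta\ge\omega$ and $\lambda=\cf(\lambda)>2^{|\delta|}$, then no
sequence $\lan I_i:i<\delta\ran$ of Erd\H os--Rado ideals has even a weak
$(\lambda,J)$-sequence, for any ideal $J$ on $\delta$.
\item[\rm(E)] If $\mathfrak a$ is a set of odd (even) regular cardinals, then all members
of $\pcf(\mathfrak a)$ are odd (even).
\end{enumerate}}

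Clause (A) gives a positive answer to both parts of \cite[Problem 6.7(1)]{Sh620}.
Clause (E) does so for the statement $(*)$ of \cite[Question 8.3]{Sh620}, which is
asked again as \cite[Question 1.22]{Sh666}. Clause (C) answers Fremlin's question
whether ZFC provides an infinite cardinal that is not a measure-precaliber
(\cite[\S525]{Fr}, see also \cite{DP}). It also bears on Haydon's problem.
Plebanek \cite{Pl} proved that, for $\cf(\lambda)\ge\aleph_2$, $\lambda$ is a
precaliber of measure algebras iff every compact space carrying a Radon measure of
Maharam type $\lambda$ maps continuously onto $[0,1]^\lambda$. In our model this
holds for all such $\lambda$ at once.

\head{Main point.} Inside $(\mu,2^\mu]$ the cardinal arithmetic hypothesis of
Shelah's theorem can be replaced by a pcf hypothesis on about half of the regular
cardinals below $\mu$. Thick sets are defined in 1.1. For instance, the even
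$\aleph_n$'s are thick in $\aleph_\omega$, and so are the odd ones.

\head{0.2 Theorem} (ZFC). {\it Let $\mu$ be a strong limit singular, let $S$ be thick
in $\mu$ and carry a scale of length $\tau$, and let $\aleph_0\le\theta<\mu$. Then
every regular $\lambda\in(\mu,2^\mu]$ other than $\tau$ is a free caliber of all
measure algebras, all completions of free Boolean algebras, and all products of
$\theta$ free Boolean algebras.}
\medskip

The examples under $2^\mu=\mu^+$ show that $\lambda=\tau$ has to be excluded. But two
thick sets with scales of different lengths leave no exception. We force this
situation at every singular cardinal.

The closest earlier results are local. Gitik and Shelah \cite{GS} showed that the
countable box product ${}^\mu2$ can have density $\mu^+<2^\mu$ for a strong limit
$\mu$ of countable cofinality. From their work, \cite[6.11]{Sh620} derives the
consistency of the free caliber statements for $\beth_\omega^+$ and
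$\beth_\omega^{++}$. For ZFC results on these densities see \cite[\S5]{Sh430}, and for
precalibers of measure algebras see D\v zamonja and Plebanek \cite{DP}. Shelah
\cite[8.2]{Sh620} pointed out that avoiding counterexamples everywhere should require
an unusual pcf structure, and proposed parity as a test case. We show that parity,
in the form 3.1, is sufficient, and that it is consistent. Large cardinals are
needed, since (C) implies $2^\mu>\mu^+$ for every strong limit $\mu$ of countable
cofinality. The sources of the methods are indicated in each section.

\head{Notation.}
\begin{enumerate}
\item $\aleph_{2\cdot\alpha}$ is {\em even} and $\aleph_{2\cdot\alpha+1}$ is {\em odd}.
$\pcf(\mathfrak a)$ is the set of cofinalities of ultraproducts of $\mathfrak a$.
\item Let $S$ be a set of regular cardinals with no maximum. For $f,g\in\prod S$,
$f<^*g$ means that $f(\rho)<g(\rho)$ for all large enough $\rho\in S$. A {\em scale}
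on $S$ is a $<^*$-increasing cofinal sequence of regular length.
\item $\FBA(T)$ is the algebra of clopen subsets of ${}^T2$, and $\MM(T)$ is the measure
algebra of the usual measure on ${}^T2$. Measure algebras are probability algebras.
By Maharam's theorem each of them embeds, preserving measure, in some $\MM(T)$.
\item An {\em Erd\H os--Rado ideal} is an ideal on $[\chi]^n$, $2\le n<\omega$, which for
some ordinal $\e>n$ and infinite cardinal $\kappa$ consists of the unions of fewer than
$\kappa$ sets, none of which includes $[w]^n$ for a $w$ of order type $\e$.
\item A sequence $\lan\eta_\alpha:\alpha<\lambda\ran$ in $\prod_{i<\delta}\Dom(I_i)$ is a
{\em weak $(\lambda,J)$-sequence} for $\lan I_i:i<\delta\ran$ if for every unbounded
$X\subseteq\lambda$ we have
$\{i:\{\eta_\alpha(i):\alpha\in X\}\notin I_i\}\notin J$.
\item In forcing, $q\le p$ means that $q$ is stronger.
\end{enumerate}

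\section{Separating points by few functions}

A basic method of \cite{Shg} recovers a Skolem hull from its suprema at all regular
cardinals. We only want to tell the points of a hull apart, and for this we may skip
cardinals. A related separation of two coordinates of an extender by a smaller
parameter appears in \cite[\S2]{GS}.

Throughout, $\HH$ is $(H(\Theta),\in,\lhd)$, with $\Theta$ a large enough regular
cardinal and $\lhd$ a well ordering.

\head{1.1 Definition.} {\it Let $\mu$ be singular. A set $S$ of regular cardinals below
$\mu$ is {\em thick in $\mu$} if every large enough regular $\chi<\mu$ satisfies at
least one of:
\begin{enumerate}
\item[\rm(a)] $\chi\in S$;
\item[\rm(b)] $\chi=\rho^+$ with $\rho\in S$;
\item[\rm(c)] $\chi=\rho^+$ with $\rho$ a strong limit singular.
\end{enumerate}}

Considering double successors, we see that a thick set is unbounded in $\mu$.

\head{1.2 Claim.} {\it Let $S$ be thick in $\mu$, and let $\kappa<\mu$ be an infinite
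successor cardinal such that every regular $\chi\in(\kappa,\mu)$ satisfies one of
{\rm 1.1(a)--(c)}. Let $A_0\subseteq B$ be elementary submodels of $\HH$ with
$\mu,S,\kappa\in A_0$. Assume
\begin{enumerate}
\item[$(*)$] if $\rho\in S\cap B$, $\rho\ge\kappa$ and $\gamma\in B\cap\rho$, then
$\gamma<g(\rho)$ for some $g\in A_0\cap\prod S$.
\end{enumerate}
Then for distinct $x,y\in B\cap\mu$ there is $\pi:\mu\to\kappa$ in $A_0$ with
$\pi(x)\ne\pi(y)$.}

\head{Proof.} We prove by induction on the cardinal $\chi\le\mu$:
\begin{enumerate}
\item[$(*)_\chi$] if $A\prec\HH$, $A_0\subseteq A\subseteq B$, $Z\in A$, $|Z|=\chi$ and
$x\neq y$ are in $Z\cap B$, then some $\pi:Z\to\kappa$ in $A$ separates $x$ from $y$.
\end{enumerate}
The induction hypothesis gives the following.
\begin{enumerate}
\item[$\otimes$] If $\lan Z_k:k<\sigma\ran\in A$, $i\in B\cap\sigma$, $|Z_i|<\chi$ and
$x'\ne y'$ are in $Z_i\cap B$, then there is $\lan\pi_k:k<\sigma\ran\in A$ with
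$\pi_k:Z_k\to\kappa$ and $\pi_i(x')\ne\pi_i(y')$.
\end{enumerate}
[Why? The Skolem hull of $A\cup\{i\}$ is included in $B$ and consists of the values
$\Pi(i)$ of the functions $\Pi\in A$ with domain $\sigma$. Apply the induction
hypothesis to this hull, getting a separating function $\Pi(i)$. Let $\pi_k$ be
$\Pi(k)$ if this maps $Z_k$ to $\kappa$, and the zero function otherwise.]

We may assume $Z=\chi$, and $\chi>\kappa$ since otherwise the identity works.

\head{Case 1:} $\chi$ is singular. Take in $A$ a partition $\lan Z_k:k<\sigma\ran$ of $\chi$
into $\sigma<\chi$ sets of size $<\chi$. If $x,y$ lie in different pieces, apply
$(*)_\sigma$ to the two indices. If both lie in $Z_i$, then $i\in B$; apply $\otimes$
and let $\pi=\bigcup_k\pi_k$.

\head{Case 2:} $\chi\in S$. By $(*)$ there is $g\in A_0\cap\prod S$ with $x,y<g(\chi)$.
The ordinal $g(\chi)$ belongs to $A$ and has size $<\chi$. Apply the induction
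hypothesis to it and extend the resulting function by zero.

\head{Case 3:} $\chi=\rho^+$ with $\rho\in S$. Then $\rho\in A$ and $\rho\ge\kappa$. As $\rho$
is regular, $A$ contains a sequence $\lan e_z:z<\chi\ran$ of pairwise eventually
different functions from $\rho$ to $\rho$. Some $\gamma\in B\cap\rho$ bounds the set
where $e_x$ and $e_y$ agree. Take $g\in A_0\cap\prod S$ with $g(\rho)>\gamma$. The map
$z\mapsto e_z(g(\rho))$ belongs to $A$ and sends $x,y$ to distinct members of
$B\cap\rho$. Compose it with a function given by $(*)_\rho$.

\head{Case 4:} $\chi=\rho^+$ with $\rho$ a strong limit singular. Then $\rho>\kappa$, as
$\kappa$ is a successor. Let $\sigma=\cf(\rho)$. Since $\rho^\sigma\ge\chi$, $A$ contains a
sequence $\lan e_z:z<\chi\ran$ of distinct members of ${}^\sigma\rho$. Pick
$i\in B\cap\sigma$ with $e_x(i)\neq e_y(i)$, and apply $\otimes$ to these two ordinals,
with $Z_k=\rho$ for all $k$. The map
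\[z\mapsto\lan\pi_k(e_z(k)):k<\sigma\ran\]
belongs to $A$ and sends $x,y$ to distinct members of $B\cap{}^\sigma\kappa$. As
$\kappa^\sigma<\rho$, the induction hypothesis applies once more. \done{1.2}

We shall use the following theorem of Shelah on the ideal $I[\tau]$
(\cite[\S1]{Sh420}, see also \cite[\S3]{Ei}).
\begin{enumerate}
\item[$\boxtimes$] If $\sigma,\tau$ are regular and $\sigma^+<\tau$, then there are a sequence
$\lan w_\zeta:\zeta<\tau\ran$ of bounded subsets of $\tau$ and a stationary set
$T\subseteq\tau$ such that each $\delta\in T$ has a cofinal subset $c_\delta$ of order
type $\sigma$ whose proper initial segments all belong to $\{w_\zeta:\zeta<\delta\}$.
\end{enumerate}

\head{1.3 Theorem.} {\it Assume
\begin{enumerate}
\item[\rm(a)] $\mu$ is a strong limit singular and $\aleph_0\le\theta<\mu$;
\item[\rm(b)] $S$ is thick in $\mu$ and carries a scale of length $\tau$;
\item[\rm(c)] $\mu<\lambda=\cf(\lambda)\le2^\mu$ and $\lambda\neq\tau$.
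\end{enumerate}
Then for any sets $a_\alpha$ $(\alpha<\lambda)$ of size at most $\theta$ there are
$X\in[\lambda]^\lambda$ and a function $F$ on $\bigcup_\alpha a_\alpha$ such that
$|\Rang(F)|<\mu$ and $F\rest a_\alpha$ is one-to-one for every $\alpha\in X$.}

\head{Proof.} We may assume $\theta\ge\cf(\mu)$. Let $\lan\mu_i:i<\cf(\mu)\ran$ be an
increasing sequence of successor cardinals with limit $\mu$, such that $\mu_0>\theta$ and
every regular $\chi\in(\mu_0,\mu)$ satisfies one of 1.1(a)--(c).

It suffices to treat the case $a_\alpha\subseteq\mu$. Indeed, in general we may assume
$a_\alpha\subseteq{}^\mu2$. The sets
$a'_\alpha=\{x\rest\mu_i:x\in a_\alpha,\ i<\cf(\mu)\}$ have size at most $\theta$ and
lie in a set of size $\mu$. If $X,F'$ work for them, then $X$ and
$F(x)=\lan F'(x\rest\mu_i):i<\cf(\mu)\ran$ work for the $a_\alpha$, because $\mu$ is a
strong limit.

Let $\lan f_\eta:\eta<\tau\ran$ be the scale. Any fewer than $\mu$ members of $\prod S$
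have a $<^*$-bound, so $\tau\ge\mu$, and we can apply $\boxtimes$ with
$\sigma=\theta^+$. For $\alpha<\lambda$ and $u\in[\tau]^{\le\theta}$ let $N(\alpha,u)$ be
the Skolem hull in $\HH$ of
\[a_\alpha\cup\{\mu,S\}\cup\{\mu_i:i<\cf(\mu)\}\cup\{f_\eta:\eta\in u\}.\]
It has size at most $\theta$. Define $g_{\alpha,u}\in\prod S$ by
$g_{\alpha,u}(\rho)=\sup(N(\alpha,u)\cap\rho)$ for $\rho>\theta$, and $0$ elsewhere. Let
$E_\alpha$ be a club of $\tau$ such that, whenever $\zeta<\delta\in E_\alpha$ and
$|w_\zeta|\le\theta$, we have $g_{\alpha,w_\zeta}<^*f_\eta$ for some $\eta<\delta$.

There is $\delta\in T$ such that $X_0=\{\alpha:\delta\in E_\alpha\}$ has size $\lambda$.
If $\lambda<\tau$, intersect all the clubs. If $\lambda>\tau$, use the regularity of
$\lambda$. Let $A_0$ be the Skolem hull of
$\{\mu,S\}\cup\{\mu_i:i<\cf(\mu)\}\cup\{f_\eta:\eta\in c_\delta\}$. It has size
$\theta^+$ and does not depend on $\alpha$.

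For $m<\theta^+$ let $u_m$ consist of the first $m$ elements of $c_\delta$. Fix
$\alpha\in X_0$. For each $m$ there are $\eta\in c_\delta$ and $i<\cf(\mu)$ such that
$g_{\alpha,u_m}(\rho)<f_\eta(\rho)$ for all $\rho\in S\setminus\mu_i$. One value
$i=i(\alpha)$ works for unboundedly many $m$. The models $N(\alpha,u_m)$ increase with
$m$. Hence $A_0$, $B=\bigcup_mN(\alpha,u_m)$ and $\kappa=\mu_{i(\alpha)}$ satisfy the
assumptions of 1.2. So any two members of $a_\alpha$ are separated by a function from
$\mu$ to $\mu_{i(\alpha)}$ that belongs to $A_0$.

Choose $X\in[X_0]^\lambda$ on which $i(\alpha)$ has a constant value $i$, and let
\[F(x)=\lan\pi(x):\pi\in A_0\cap{}^\mu\mu_i\ran .\]
The range of $F$ has size at most $(\mu_i)^{\theta^+}<\mu$. \done{1.3}

\section{Getting independent subsets}

The plan here is that of \cite[\S2, 6.4, 6.13]{Sh620}, with 1.3 in place of the
Engelking--Kar\l owicz theorem. We give the details.

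\head{2.1 Definition.} {\it 1) A family $\lan f_\alpha:\alpha\in X\ran$ of functions with a
common domain is {\em sorted} if $f_\alpha(n)=f_\beta(m)$ implies $n=m$. It is {\em
spread} if for each finite $u\subseteq X$ there is $n$ such that the values
$f_\alpha(n)$, $\alpha\in u$, are pairwise distinct.

2) $\Sort(\lambda,\theta)$ means: $\theta$ is infinite, $\lambda=\cf(\lambda)>2^\theta$, and
any $\lambda$ distinct one-to-one functions with a common domain $\gamma\le\theta$ include
$\lambda$ which form a sorted and spread family.}
\medskip

If $\Sort(\lambda,\theta)$ holds and repetitions are allowed, we still get a sorted
subfamily indexed by a set of size $\lambda$.

\head{2.2 Claim.} {\it Let $\lambda$ be regular and $\theta$ infinite. Then
$\Sort(\lambda,\theta)$ holds in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $\chi^\theta<\lambda$ for all $\chi<\lambda$;
\item[\rm(b)] the assumptions of {\rm1.3} hold for some $\mu,S,\tau$.
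\end{enumerate}}

\head{Proof.} Let $f_\alpha$ ($\alpha<\lambda$) be distinct one-to-one functions on $\gamma$.

(a) We may assume that the ranges form a $\Delta$-system with root $R$ and that
$f_\alpha^{-1}\rest R$ does not depend on $\alpha$. Then the family is sorted. As the
functions are distinct, some $n<\gamma$ is outside $f_\alpha^{-1}[R]$, and at $n$ all the
values differ.

(b) Apply 1.3 to the ranges. There are fewer than $\mu$ possibilities for
$F\circ f_\alpha$, so for $\lambda$ many $\alpha$ it is the same one-to-one function.
Hence we may assume that the family is sorted.

Let $J_\alpha$ be the ideal on $\gamma$ generated by the sets
$\{n:f_\alpha(n)=f_\beta(n)\}$ for $\beta<\alpha$. If $\gamma\in J_\alpha$, there is a
finite $u_\alpha\subseteq\alpha$ with $f_\alpha(n)\in\{f_\beta(n):\beta\in u_\alpha\}$ for
all $n$. A given finite set can serve as $u_\alpha$ for at most $2^\theta$ ordinals
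$\alpha$. So by Fodor's lemma $J_\alpha$ is proper for a club of $\alpha$. Since
$2^{2^\theta}<\lambda$, there is a proper ideal $J$ with $J_\alpha=J$ for $\lambda$ many
$\alpha$. Any two of the corresponding functions agree only on a set in $J$, so they form
a spread family. \done{2.2}

Now let $\B(T)$ stand for one of $\MM(T)$, the completion of $\FBA(T)$, and the power
$\FBA(T)^\theta$. In the first two cases put $\theta=\aleph_0$. Then
$|\B(\gamma)|\le2^\theta$ for $\gamma\le\theta$. A one-to-one $f:\gamma\to T$ induces an
embedding $f_*:\B(\gamma)\to\B(T)$. Flipping the coordinate $t\in T$ induces an
automorphism $\varphi_t$, and these automorphisms are commuting involutions. Put
$\partial_ta=a\mathbin\triangle\varphi_t(a)$. We have
$\partial_{f(n)}f_*(b)=f_*(\partial_nb)$, and $\varphi_t$ fixes $f_*(b)$ when
$t\notin\Rang(f)$.

\head{2.3 Fact.} {\it 1) Each $a\in\B(T)$ has the form $f_*(b)$, where $\gamma\le\theta$,
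$f:\gamma\to T$ is one-to-one, $b\in\B(\gamma)$, and $\partial_nb\ne0$ for all $n<\gamma$.

2) If $f_1,\dots,f_k:\gamma\to T$ are sorted and $b\ne0$, then
$\bigcap_\ell(f_\ell)_*(b)\neq0$.

3) If $\varphi_{t_\ell}(a_m)=a_m$ for all distinct $\ell,m\le k$, and
$\bigcap_\ell\partial_{t_\ell}a_\ell\ne0$, then $a_1,\dots,a_k$ are independent.}

\head{Proof.} 1) The element $a$ depends on at most $\theta$ coordinates, so
$T_a=\{t:\partial_ta\neq0\}$ has size at most $\theta$. We need that $a$ depends only on
$T_a$. For $\MM(T)$ this follows from Fubini's theorem and the zero--one law. For the
other algebras, consider an open set which is invariant under the flips outside $T_a$.
Together with any basic open set, it includes the one obtained by forgetting the
coordinates outside $T_a$.

2) Let $s$ be a finite partial function from $\gamma$ to $2$, and $[s]$ the basic open set
it defines. By sortedness, $s'(f_\ell(n))=s(n)$ defines a finite partial function $s'$ on
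$T$, and $f_\ell(n)\notin\Dom(s')$ whenever $n\notin\Dom(s)$. For the completion choose
$[s]\le b$; then $[s']$ is below the intersection. For the power do the same in a
coordinate where $b$ is non-zero. For $\MM(T)$ choose $s$ so that $b$ has relative
measure $>1-1/k$ in $[s]$. Then each $(f_\ell)_*(b)$ has relative measure $>1-1/k$ in
$[s']$.

3) Let $d=\bigcap_\ell\partial_{t_\ell}a_\ell$. The automorphism $\varphi_{t_\ell}$ fixes
$d$ and each $a_m$ with $m\ne\ell$, and it exchanges $d\cap a_\ell$ with $d-a_\ell$. So
these automorphisms permute transitively the $2^k$ pieces into which $a_1,\dots,a_k$ cut
$d$. One piece is non-zero, hence all are. \done{2.3}

\head{2.4 Claim.} {\it Assume $\Sort(\lambda,\theta)$.

1) $\lambda$ is a precaliber and a free caliber of every measure algebra, of the completion
of every free Boolean algebra, and of every product of $\theta$ free Boolean algebras.

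2) Among any $\lambda$ partial functions of size at most $\theta$ with values in
$2^\theta$, some $\lambda$ have a common extension. That is, $\lambda$ is a caliber of the
box products in {\rm0.1(A)}.

3) If $|\delta|\le\theta$, then no sequence $\lan I_i:i<\delta\ran$ of Erd\H os--Rado
ideals has a weak $(\lambda,J)$-sequence.}

\head{Proof.} 1) Each of these algebras embeds in one of the algebras $\B(T)$. Given
$a_\alpha\in\B(T)$ for $\alpha<\lambda$, represent them by 2.3(1). We may assume that
$a_\alpha=(f_\alpha)_*(b)$ with fixed $\gamma$ and $b$, and that the $f_\alpha$ are
sorted. If the $a_\alpha$ are non-zero, they are centered by 2.3(2). If they are distinct,
so are the $f_\alpha$, and we may also assume that the $f_\alpha$ are spread. For a finite
$u\subseteq\lambda$ take $n$ as in 2.1(1) and put $t_\alpha=f_\alpha(n)$. Then
$t_\alpha\notin\Rang(f_\beta)$ for distinct $\alpha,\beta\in u$, and by 2.3(2)
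\[\bigcap_{\alpha\in u}\partial_{t_\alpha}a_\alpha=
\bigcap_{\alpha\in u}(f_\alpha)_*(\partial_nb)\ne0 .\]
Apply 2.3(3).

2) Let $f_\alpha$ enumerate the domain of the $\alpha$-th function $p_\alpha$. Thin out so
that $p_\alpha\circ f_\alpha$ does not depend on $\alpha$ and the $f_\alpha$ are sorted.
Then the union of the $p_\alpha$ is a function.

3) Let $\eta_\alpha(i)\in[\chi_i]^{n_i}=\Dom(I_i)$. For $\ell<n_i$ let $f_\alpha(i,\ell)$ be
the pair consisting of $i$ and the $\ell$-th element of $\eta_\alpha(i)$. Take
$X\in[\lambda]^\lambda$ on which these functions are sorted. For any $i$, the set
$\{\eta_\alpha(i):\alpha\in X\}$ includes no $[w]^{n_i}$ with $|w|=n_i+1$, since the second
element of $w$ would occur in two different positions. So this set is in $I_i$ for every
$i$. \done{2.4}

Theorem 0.2 follows from 2.2(b) and 2.4(1). For singular cardinals we use the usual double
$\Delta$-system argument; for precalibers compare \cite{DP}.

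\head{2.5 Claim.} {\it Let $\lambda$ be a strong limit singular and $\sigma=\cf(\lambda)$.

1) If $\sigma$ is a measure-precaliber, then so is $\lambda$.

2) If $\sigma$ is a precaliber of all measure algebras, then $\lambda$ is a free caliber of
all measure algebras.}

\head{Proof.} Let $a_\alpha=(f_\alpha)_*(b_\alpha)\in\MM(T)$, for $\alpha<\lambda$, be as in
2.3(1). Choose cardinals $\lambda_\e=(2^{\chi_\e})^+$ ($\e<\sigma$) with limit $\lambda$,
such that $\lambda^-_\e:=\sigma+\sup_{\zeta<\e}\lambda_\zeta<\lambda_\e$. Choose
$X_\e\subseteq[\lambda_\e^-,\lambda_\e)$ of size $\lambda_\e$ such that for
$\alpha\in X_\e$: the domain of $f_\alpha$ and the element $b_\alpha=b^\e$ are fixed, the
ranges of the $f_\alpha$ form a $\Delta$-system with root $R_\e$, and
$f_\alpha^{-1}\rest R_\e$ is fixed. Let $R=\bigcup_\e R_\e$. After discarding at most
$\lambda_\e^-$ members of each $X_\e$, all the sets $\Rang(f_\alpha)\setminus R_\e$
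($\e<\sigma$, $\alpha\in X_\e$) are pairwise disjoint and disjoint from $R$.

For 1) put $d_\alpha=a_\alpha$. For 2), where the $a_\alpha$ are distinct, choose $n_\e$ with
$t_\alpha=f_\alpha(n_\e)\notin R_\e$ for $\alpha\in X_\e$, and put
$d_\alpha=\partial_{t_\alpha}a_\alpha\ne0$. In both cases the $d_\alpha$ are
stochastically independent conditionally on the coordinates in $R$. For $\alpha\in X_\e$
the conditional probability of $d_\alpha$ is a function $g_\e$ depending only on $\e$. Let
$c_\e$ be the event $g_\e>0$; its measure is at least that of $d_\alpha$.

By the hypothesis there is $Y\in[\sigma]^\sigma$ such that $\{c_\e:\e\in Y\}$ is centered.
Let $X=\bigcup_{\e\in Y}X_\e$, a set of size $\lambda$. The measure of a finite intersection
of $d_\alpha$'s with $\alpha\in X$ is the integral of a finite product of $g_\e$'s with
$\e\in Y$, so it is positive. This proves 1), and by 2.3(3) it proves 2). \done{2.5}

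\section{When pcf preserves parity}

\head{3.1 Definition.} {\it Let $S^1_\mu$ be the set of odd regular cardinals below $\mu$, and
$S^2_\mu$ the set of even ones. $\Par$ is the statement: every uncountable limit cardinal
$\mu$ is a strong limit singular, $S^1_\mu$ carries a scale of length $\mu^+$, and $S^2_\mu$
carries a scale of length $\mu^{++}$.}

\head{3.2 Conclusion.} {\it Assume $\Par$. Then $\Sort(\lambda,\theta)$ holds for all infinite
$\theta$ and all regular $\lambda>2^\theta$. Clauses {\rm(A), (D), (E)} of {\rm0.1} hold.}

\head{Proof.} By 2.2(a) we may assume that $\mu^\theta\ge\lambda$ for some $\mu<\lambda$. Take
the least such $\mu$. Then $\mu>2^\theta$, and $\chi^\theta<\mu$ for all $\chi<\mu$. Since
$\mu^\theta>\mu$, it follows that $\cf(\mu)\le\theta$. So $\mu$ is a strong limit singular
and $\lambda\le2^\mu$.

Every uncountable regular cardinal is a successor, and of two consecutive cardinals one is
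odd and one is even. So both $S^1_\mu$ and $S^2_\mu$ are thick in $\mu$. One of their scales
has length different from $\lambda$, and 2.2(b) applies. Now 2.4 gives (A) and (D).

For (E), let $D$ be a non-principal ultrafilter on $\mathfrak a$, and let $\mu$ be the least
ordinal with $\mathfrak a\cap\mu\in D$. Then $\mu$ is a limit cardinal and $D$ contains no
bounded subset of $\mu$. If $\mathfrak a\cap\mu\subseteq S^\ell_\mu$, the scale on
$S_\mu^\ell$ induces an increasing cofinal sequence in $\prod\mathfrak a/D$. So the
cofinality is $\mu^{+\ell}$, which has the required parity. \done{3.2}

The assertion on precalibers in the next claim is a known property of the random model (see
\cite{DP}, \cite[\S525]{Fr}).

\head{3.3 Claim.} {\it Let $W$ satisfy ${\rm CH}+\Par$. After adding $\aleph_2$ random reals,
$\Par$ holds, $2^{\aleph_0}=\aleph_2$, and $\aleph_1,\aleph_2$ are precalibers of all measure
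algebras.}

\head{Proof.} The forcing is c.c.c.\ of size $\aleph_2$. So it preserves cofinalities and
uncountable strong limits, and any new function in a product of uncountable regular
cardinals is dominated by an old one. Thus $\Par$ persists.

View the generic as a sequence $r=\lan r_\xi:\xi<\omega_2\ran$ of points of
${}^{\omega_2}2$. For $E\in W$, the sequence $r\rest(\omega_2\setminus E)$ is random over
$W[r\rest E]$. Hence a Baire set of positive measure coded in $W[r\rest E]$ contains
$r_\xi$ for some $\xi$ in any given infinite set in $W$ disjoint from $E$. A null Baire set
coded there contains no $r_\xi$ with $\xi\notin E$. It is enough to consider Baire sets
$A_\alpha\subseteq{}^{\omega_2}2$ of positive measure.

Suppose there are $\aleph_2$ of them. Each $A_\alpha$ is coded in $W[r\rest E_\alpha]$ for a
countable $E_\alpha\in W$, so it contains $r_\xi$ for some
$\xi\in\omega_1\setminus E_\alpha$. One $\xi$ works for $\aleph_2$ many $\alpha$. The finite
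intersections of these sets contain $r_\xi$ and are coded in
$W[r\rest(\omega_2\setminus\{\xi\})]$, so they are not null.

Suppose there are $\aleph_1$ of them. Then the whole sequence is coded in some
$W'=W[r\rest E]$ with $|E|\le\aleph_1$. In $W'$ the non-zero elements
$\sup_{\alpha\ge\beta}[A_\alpha]$ of the measure algebra decrease with $\beta<\omega_1$, so
they are eventually equal to some $[A]\ne0$. Take $\xi\notin E$ with $r_\xi\in A$. For each
$\beta$, in $W'$, countably many $A_\alpha$ with $\alpha\ge\beta$ cover $A$ up to a null
set. So $r_\xi$ lies in uncountably many $A_\alpha$, and their finite intersections are not
null. \done{3.3}

\head{3.4 Conclusion.} {\it The extension in {\rm3.3} satisfies {\rm(A)--(E)} of {\rm0.1}.}

\head{Proof.} By 3.2 only (B) and (C) remain. By 3.2 and 2.4, every regular
$\lambda>\aleph_2$ is a precaliber and a free caliber of all measure algebras. By 3.3,
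$\aleph_1$ and $\aleph_2$ are precalibers. Also $\aleph_0$ is a measure-precaliber. Indeed,
given sets whose measures are bounded away from $0$, their $\limsup$ has positive measure,
and we pick a point in it which avoids all the null finite intersections. Every singular
cardinal is a strong limit, so 2.5 gives the first sentence of (C) and the ``if'' part of
(B). If $\cf(\lambda)>\aleph_0$, then among $\lambda$ non-zero elements some $\lambda$ have
measures bounded away from $0$. This gives the rest of (C).

For the ``only if'' part of (B), note that $\MM(\omega)$ has a chain of size
$2^{\aleph_0}$. If $\lambda>\cf(\lambda)=\aleph_0$, take countably many disjoint non-zero
elements of $\MM(\lambda)$ and choose fewer than $\lambda$ elements below each, $\lambda$ in
all. Any $\lambda$ of the chosen elements include two disjoint ones. \done{3.4}

It remains to prove the consistency of ${\rm CH}+\Par$.

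\section{Preliminaries to the forcing}

We shall add a club $C$ and collapse each successor point of $C$ to the double successor of
the preceding point. This needs guiding generics for $\Col(\alpha^{++},j(\alpha))$ while
$2^\alpha=\alpha^{++}$, and we want the same functions to represent them for all our
measures on $\alpha$. We use Silver's master conditions and Woodin's device of prescribing
values of Cohen functions in the target model. For both, and for the standard facts on
Easton iterations used below, see \cite{Cu2}.

\head{4.1 Notation.} $\Col(\rho,\alpha)$ is the set of sequences of length $<\rho$ of
ordinals below $\alpha$, ordered by end extension. ${\rm In}_\alpha$ is the set of strongly
inaccessible cardinals below $\alpha$. For an inaccessible $\alpha$, a {\em guide} at
$\alpha$ is a function $h$ on ${\rm In}_\alpha$ with $h(\nu)\in\Col(\nu^{++},\alpha)$. A {\em
demand} at $\alpha$ is a function $D$ on ${\rm In}_\alpha$ such that $D(\nu)$ is a dense open
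subset of $\Col(\nu^{++},\alpha)$. For a normal measure $U$, $[f]_U$ is the element
represented by $f$ in the transitive ultrapower.
\medskip

Let $V_0$ satisfy GCH. Let $j:V_0\to M$ have critical point $\kappa$, with
$j(\kappa)>\kappa^{++}$ and $M$ closed under $\kappa^{++}$-sequences. Force with the Easton
support iteration which, at each inaccessible $\alpha\le\kappa$, uses the partial functions
of size $<\alpha$ from $\alpha^{++}\times\alpha$ to $H(\alpha)$. This step is equivalent to
adding $\alpha^{++}$ Cohen subsets of $\alpha$. Let $Q$ be the step at $\kappa$, and write
$V=V_0[G_0][g]$, where $g$ is the generic for $Q$. Cofinalities and inaccessibles are
preserved, GCH holds in $V$ below the first inaccessible, and
\[2^\alpha=2^{\alpha^+}=\alpha^{++}\quad\mbox{for every inaccessible }\alpha\le\kappa .\]
Let $f_\xi:\kappa\to V_\kappa$ ($\xi<\kappa^{++}$) be the functions added by $g$.

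By the $\kappa^+$-c.c., each demand at $\kappa$ lies in $V_0[G_0][g\rest\xi]$ for some
$\xi<\kappa^{++}$. So in $V$ we can list all the demands at $\kappa$, with repetitions, as
$\lan D_\xi:0<\xi<\kappa^{++}\ran$, so that $D_\xi\in V_0[G_0][g\rest\xi]$. We fix this list.

\head{4.2 Claim.} {\it In $V$, for every $x\in H(\kappa^{+3})$ there is a normal measure $U$ on
$\kappa$ such that
\begin{enumerate}
\item[\rm(a)] $[f_0]_U=x$;
\item[\rm(b)] if $0<\xi<\zeta<\kappa^{++}$, then $f_\xi(\nu)\in D_\xi(\nu)$ and
$f_\xi(\nu)\subseteq f_\zeta(\nu)$ for $U$-almost all $\nu$.
\end{enumerate}}

\head{Proof.} The image under $j$ of the iteration below $\kappa$ begins with the iteration up
to and including $\kappa$. The model $M[G_0][g]$ is closed under $\kappa^{++}$-sequences in
$V$, so the remaining tail is $\kappa^{+3}$-closed in $V$. Let $H$ be generic for this tail
over $V$, and let $N=M[G_0][g][H]$. Then $j$ extends to $j:V_0[G_0]\to N$. Moreover $N$ is
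closed under $\kappa^{++}$-sequences in $V[H]$, and $x\in H(j(\kappa))^N$. In $V[H]$ the union
of a chain of at most $\kappa^{++}$ conditions of $j(Q)$ is a condition.

Working in $V[H]$, we choose by induction on $\xi<\kappa^{++}$ an $\subseteq$-increasing
sequence of conditions $q_\xi\in j(Q\rest\xi)$, and objects $d_\xi$. Let $q_0=\emptyset$, and
take unions at limits. Suppose $q_\xi$ is given. If $\xi=0$, let $q'=\emptyset$ and $d_0=x$.
If $\xi>0$, let $\dot D_\xi\in V_0[G_0]$ be a $Q\rest\xi$-name for $D_\xi$ which is forced to be
a demand. By induction the $d_\zeta$ with $0<\zeta<\xi$ form a chain in
$\Col(\kappa^{++},j(\kappa))^N$. Its union $d$ is in this poset, as $|\xi|\le\kappa^+$. By
elementarity there are $q'\supseteq q_\xi$ in $j(Q\rest\xi)$ and $d_\xi\supseteq d$ such that
$q'\Vdash d_\xi\in j(\dot D_\xi)(\kappa)$. In both cases let
\[q_{\xi+1}=q'\cup\{((j(\xi),\nu),f_\xi(\nu)):\nu<\kappa\}\cup\{((j(\xi),\kappa),d_\xi)\}.\]
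This is a condition of $j(Q\rest(\xi+1))$, since $\Dom(q')\subseteq j(\xi)\times j(\kappa)$.

Let $g'$ be generic for $j(Q)$ over $V[H]$ and contain $\bigcup_\xi q_\xi$. Then
$j[g]\subseteq g'$, so $j$ extends to $j:V\to N[g']$, and $j(f_\xi)(\kappa)=d_\xi$. Let
$U=\{X\in{\cal P}(\kappa)^V:\kappa\in j(X)\}$. Neither $H$ nor $g'$ adds
$\kappa^{++}$-sequences, and $2^\kappa=\kappa^{++}$. So $U\in V$. It is a normal measure
satisfying (b).

Let $k:{\rm Ult}(V,U)\to N[g']$ be the elementary map $k([f]_U)=j(f)(\kappa)$. Both models have
the same subsets of $\kappa$ as $V$ and satisfy $2^\kappa=\kappa^{++}$. So both compute
$\kappa^+$ and $\kappa^{++}$ correctly. The critical point of $k$, if there is one, is a
cardinal of the ultrapower, so it is above $\kappa^{++}$. Hence $k$ is the identity on
$H(\kappa^{+3})$ of the ultrapower. By elementarity $[f_0]_U$ belongs to this set, so
$[f_0]_U=k([f_0]_U)=x$. \done{4.2}

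\head{4.3 Definition.} {\it Let $\alpha\le\kappa$ be inaccessible and
$w:{\rm In}_\alpha\to V_\alpha$. A pair $(\lan U_i:i<o\ran,\bar h)$ is {\em legal at $\alpha$
over $w$} if $o\le\alpha^+$, each $U_i$ is a normal measure on $\alpha$,
$\bar h=\lan h_\xi:\xi<\alpha^{++}\ran$ is a sequence of guides at $\alpha$, and:
\begin{enumerate}
\item[\rm(a)] if $\xi<\zeta$, then $\{\nu:h_\xi(\nu)\subseteq h_\zeta(\nu)\}\in U_i$ for all
$i<o$;
\item[\rm(b)] for every demand $D$ at $\alpha$ there is $\xi$ such that
$\{\nu:h_\xi(\nu)\in D(\nu)\}\in U_i$ for all $i<o$;
\item[\rm(c)] $[w]_{U_i}=(\lan U_k:k<i\ran,\bar h)$ for all $i<o$.
\end{enumerate}}

The {\em trivial pair}, with $o=0$ and all $h_\xi(\nu)$ empty, is always legal.

\head{4.4 Lemma.} {\it In $V$ there are an inaccessible $\kappa'\le\kappa$ and pairs
\[w(\alpha)=(\lan U(\alpha,i):i<o(\alpha)\ran,\lan h^\alpha_\xi:\xi<\alpha^{++}\ran)\]
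for the inaccessibles $\alpha\le\kappa'$, such that $w(\alpha)$ is legal at $\alpha$ over
$w\rest\alpha$, $o(\kappa')=(\kappa')^+$, and $o(\alpha)<\alpha^+$ for $\alpha<\kappa'$.}

\head{Proof.} By recursion on $\alpha\in{\rm In}_\kappa$ let $w(\alpha)$ be $f_0(\alpha)$ if this
is legal at $\alpha$ over $w\rest\alpha$, and the trivial pair otherwise. Let $h_\xi(\nu)$ be
$f_{1+\xi}(\nu)$ if this is in $\Col(\nu^{++},\kappa)$, and empty otherwise.

We choose $U_i$ by induction on $i<\kappa^+$, keeping $x_i=(\lan U_k:k<i\ran,\bar h)$ legal at
$\kappa$ over $w$. Given $x_i$, let $U_i$ be provided by 4.2 for $x=x_i$. Clauses 4.3(a),(b)
follow from 4.2(b) at all stages, because the list of demands is fixed.

For (c), let $M_i={\rm Ult}(V,U_i)$. It contains $x_i$ and all functions from $\kappa$ to
$V_\kappa$, and it computes $\kappa^+$ and $\kappa^{++}$ correctly. So it has the same demands
at $\kappa$ as $V$, and it computes $[w]_{U_k}$ correctly for $k<i$. Hence $x_i$ is legal over
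$w=j_{U_i}(w)\rest\kappa$ in $M_i$. By the recursive definition of $w$,
\[[w]_{U_i}=j_{U_i}(w)(\kappa)=j_{U_i}(f_0)(\kappa)=x_i .\]
Finally put $w(\kappa)=x_{\kappa^+}$, and let $\kappa'$ be the least $\alpha$ with
$o(\alpha)=\alpha^+$. \done{4.4}

From now on we write $\kappa$ for $\kappa'$.

\section{The forcing}

The forcing is a variant of Radin forcing \cite{Ra}, in Mitchell's form with a coherent
sequence \cite{Mi}. Radin forcing with interleaved forcings is due to Foreman and Woodin
\cite{FW} and Cummings \cite{Cu1}. The proofs in this section, and that of 6.2, adapt the usual
ones (see \cite[\S5]{Gi}). We need the particular guides of \S4, so we give them in full.

Below, $\alpha\le\kappa$ is inaccessible. If $o(\alpha)>0$, then $F_\alpha$ is the normal filter
$\bigcap_{i<o(\alpha)}U(\alpha,i)$. We write $h_\xi$ for $h_\xi^\alpha$ when $\alpha$ is clear.

\head{5.1 Definition.} {\it Let $K^0_\alpha=\{\emptyset\}$. For $0<i\le o(\alpha)$ let
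$K^i_\alpha$ be the set of restrictions $h$ of guides at $\alpha$ such that for some $\xi$
\[\{\nu\in\Dom(h):h(\nu)\subseteq h_\xi(\nu)\}\in\bigcap_{k<i}U(\alpha,k).\]
We then say that $\xi$ {\em bounds} $h$. The members of $K_\alpha=K_\alpha^{o(\alpha)}$ are the
{\em constraints} at $\alpha$. We write $h'\le h$ if $\Dom(h')\subseteq\Dom(h)$ and
$h'(\nu)\supseteq h(\nu)$ for all $\nu\in\Dom(h')$. We let $h|\nu$ be $h\rest\nu$ if
$o(\nu)>0$, and $\emptyset$ otherwise.}
\medskip

By 4.3(a), if $\xi$ bounds $h$ then so does every larger ordinal below $\alpha^{++}$. So any
$\alpha$ constraints have a common bound $\xi$. Restricting $h_\xi$ to an intersection or to a
diagonal intersection, we get:
\begin{enumerate}
\item[(K1)] Any fewer than $\alpha$ members of $K^i_\alpha$ have a lower bound in $K^i_\alpha$.
\item[(K2)] Given $h^y\in K_\alpha$ for $y\in V_\alpha$, there is $h\in K_\alpha$ such that
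$h\rest\{\nu:y\in V_\nu\}\le h^y$ for every $y$.
\end{enumerate}
Let $i<o(\alpha)$. By 4.3(c), the ultrapower by $U(\alpha,i)$ computes $o(\alpha)$ as $i$, has
the same $U(\alpha,k)$ for $k<i$, and computes $K_\alpha$ as $K^i_\alpha$. In it $e\in
K^i_\alpha$ is represented by $\nu\mapsto e\rest\nu$, and $A\subseteq\alpha$ by
$\nu\mapsto A\cap\nu$. So \L o\'s's theorem gives the following, where ``almost all'' refers to
$U(\alpha,i)$.
\begin{enumerate}
\item[(K3)] If $h\in K_\alpha^{i'}$ with $i'>i$, then $h|\nu\in K_\nu$ for almost all $\nu$. If
$e_\nu\in K_\nu$ for almost all $\nu$, then there is $e\in K^i_\alpha$ with $e_\nu=e\rest\nu$
for almost all $\nu$.
\item[(K4)] If $A\in U(\alpha,k)$ for all (respectively, some) $k<i$, then for almost all $\nu$
we have $A\cap\nu\in U(\nu,k)$ for all (respectively, some) $k<o(\nu)$.
\end{enumerate}

\head{5.2 Definition.} {\it Let $\delta<\alpha$ be an infinite cardinal. A condition in
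$P(\delta,\alpha)$ is a finite sequence of {\em blocks}
$p=\lan(\alpha_\ell,c_\ell,e_\ell):\ell\le n\ran$ such that, with $\alpha_{-1}=\delta$:
\begin{enumerate}
\item[\rm(a)] $\delta<\alpha_0<\dots<\alpha_n=\alpha$, and each $\alpha_\ell$ with $\ell\ge 0$ is
inaccessible (these are the {\em points} of $p$);
\item[\rm(b)] $c_\ell\in\Col(\alpha_{\ell-1}^{++},\alpha_\ell)$;
\item[\rm(c)] $e_\ell\in K_{\alpha_\ell}$ and
$\Dom(e_\ell)\subseteq(\alpha_{\ell-1},\alpha_\ell)$.
\end{enumerate}
A condition $q=\lan(\beta_k,c'_k,e'_k):k\le m\ran$ extends $p$ if every point of $p$ is a point
of $q$ and, for each $k\le m$ and the least $\ell$ with $\beta_k\le\alpha_\ell$:
\begin{enumerate}
\item[\rm(i)] $e'_k\le e_\ell$;
\item[\rm(ii)] if $\beta_{k-1}=\alpha_{\ell-1}$ then $c'_k\supseteq c_\ell$; otherwise
$\beta_{k-1}\in\Dom(e_\ell)$ and $c'_k\supseteq e_\ell(\beta_{k-1})$.
\end{enumerate}
The extension is {\em direct}, written $q\le^*p$, if the points are the same.}
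\medskip

We record some immediate properties.

The order is transitive. By (K1), $\le^*$-decreasing sequences of length at most $\delta^+$
have lower bounds. For $\beta\in{\rm In}_\alpha$ above $\delta$, the conditions having $\beta$
as a point form an open set, isomorphic to $P(\delta,\beta)\times P(\beta,\alpha)$.

A block $(\gamma,c,e)$ with $o(\gamma)>0$ can be replaced by the two blocks $(\nu,c,e|\nu)$ and
$(\gamma,e(\nu),e\rest(\nu,\gamma))$. By (K3) this gives an extension for $F_\gamma$-almost all
$\nu$. We call it {\em inserting} $\nu$.

The {\em stem} of $p$ is $s=(r,c_n)$, where $r$ is $p$ without its last block. We write
$p=(s,e_n)$ and $\beta(s)=\alpha_{n-1}$. Stems belong to $V_\alpha$, and conditions with the same
stem are compatible. So $P(\delta,\alpha)$ is a union of $\alpha$ sets of pairwise compatible
conditions, and its size is at most $2^\alpha$. We use two abbreviations:
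\[s\conc h=(s,\ h\rest\{\nu>\delta:s\in V_\nu\}),\qquad
(r,c)+(\nu,e,d)=(r\conc\lan(\nu,c,e)\ran,\ d).\]
The second is used only when the result is a stem, and then necessarily $(r,c)\in V_\nu$.

\head{5.3 Claim.} {\it Let $o(\alpha)>0$, and let $T$ be a set of stems of $P(\delta,\alpha)$ such
that:
\begin{enumerate}
\item[\rm(T1)] if $(r,c)\in T$ and $(r,c')$ is a stem with $c'\supseteq c$, then $(r,c')\in T$;
\item[\rm(T2)] a stem $s$ is in $T$ whenever there are $\xi_0<\alpha^{++}$ and $i<o(\alpha)$ such
that, for $U(\alpha,i)$-almost all $\nu$, some $s+(\nu,e_\nu,h_{\xi_0}(\nu))$ is in $T$.
\end{enumerate}
Then there is $h^*\in K_\alpha$ such that: if $s+(\nu,e,d)\in T$, $\nu\in\Dom(h^*)$ and
$d\supseteq h^*(\nu)$, then $s\in T$.}

\head{Proof.} Let $O(\nu,s)$ be the set of $d$ such that $s+(\nu,e,d)\in T$ for some $e$. By (T1)
it is open in $\Col(\nu^{++},\alpha)$. Let $D(\nu)$ be the set of $d$ which, for every stem
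$s\in V_\nu$, either belong to $O(\nu,s)$ or have no extension in it. As $|V_\nu|=\nu$, $D$ is a
demand. By 4.3(b) there is $\xi$ with $A=\{\nu:h_\xi(\nu)\in D(\nu)\}\in F_\alpha$. For
$s\notin T$, (T2) gives $A_s=\{\nu:h_\xi(\nu)\notin O(\nu,s)\}\in F_\alpha$. Let $h^*$ be the
restriction of $h_\xi$ to the set of $\nu\in A$ which lie in $A_s$ for all stems
$s\in V_\nu\setminus T$. For such $\nu$ and $s$, no extension of $h^*(\nu)$ is in $O(\nu,s)$.
\done{5.3}

\head{5.4 Lemma.} {\it For every $p\in P(\delta,\alpha)$, every sentence of the forcing language is
decided by a direct extension of $p$. Hence so is the value of any name for a subset of
$\delta^+$.}

\head{Proof.} The second sentence follows from the first by the closure of $\le^*$. We prove the
first by induction on $\alpha$, for all $\delta$. Let $\psi^1$ be the sentence and $\psi^0$ its
negation.

\head{Case 1:} $p$ has one block. If $o(\alpha)=0$, all extensions are direct. So assume
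$o(\alpha)>0$. For $\e<2$ let $T_\e$ be the set of stems of conditions forcing $\psi^\e$. It
satisfies (T1). By (K2) fix $h^1\in K_\alpha$ such that $t\conc h^1\Vdash\psi^\e$ whenever
$t\in T_\e$.

We check (T2). Suppose $Y\in U(\alpha,i)$ and $t_\nu=s+(\nu,e_\nu,h_{\xi_0}(\nu))\in T_\e$ for
$\nu\in Y$. By (K3) we may assume $e_\nu=e\rest\nu$ for a fixed $e\in K^i_\alpha$. Take
$\xi\ge\xi_0$ which bounds $h^1$ and, if $i>0$, also $e$. Put
\begin{align*}
A&=\{\nu\in\Dom(h^1):\nu>\delta,\ s\in V_\nu,\ h^1(\nu)\subseteq h_\xi(\nu),\
h_{\xi_0}(\nu)\subseteq h_\xi(\nu)\},\\
B&=\{\nu\in\Dom(e):e(\nu)\subseteq h_\xi(\nu)\},\\
B'&=\{\nu\in{\rm In}_\alpha:B\cap\nu\in U(\nu,k)\mbox{ for all }k<o(\nu)\},\\
A_0&=A\cap B\cap B',\qquad A_1=A\cap Y\cap B',\\
A_2&=\{\nu\in A:A_1\cap\nu\in U(\nu,k)\mbox{ for some }k<o(\nu)\}.
\end{align*}
By (K4), $U(\alpha,k)$ contains $A_0$ if $k<i$, $A_1$ if $k=i$, and $A_2$ if $k>i$. So
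$h^2=h_\xi\rest(A_0\cup A_1\cup A_2)$ is a constraint. We show that every $q\le(s,h^2)$ is
compatible with some $t_\nu\conc h^1$. Then $(s,h^2)\Vdash\psi^\e$, which proves (T2).

Let $\gamma$ be the first point of $q$ above $\beta(s)$ that is not in $A_0$. If $\gamma\in A_1$,
let $\nu=\gamma$. Otherwise $\gamma\in A_2\cup\{\alpha\}$. Then $A_1\cap\gamma$ belongs to some
$U(\gamma,k)$, and we insert a point $\nu\in A_1$ in the block of $\gamma$. Now all points of $q$
in $(\beta(s),\nu)$ are in $A_0$.

The points in $(\beta(s),\nu]$ belong to $B'$, so we can restrict their constraints to $B$. On
$B\cap\nu$ the function $h_\xi$ extends $e_\nu$ pointwise. Hence the part of $q$ up to $\nu$ now
extends the part of $t_\nu$ up to $\nu$. The collapse in the first block above $\nu$ extends
$h_\xi(\nu)\supseteq h_{\xi_0}(\nu)$. In particular $t_\nu\in V_{\nu'}$ for every point $\nu'>\nu$
of $q$. Removing bounded parts from the constraints above $\nu$, we arrange the same for all
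members of their domains. Since $h^2\le h^1$, the resulting condition extends $t_\nu\conc h^1$.

By 5.3 and (K1), there is $h^*$ below the constraint of $p$ which satisfies the conclusion of 5.3
for both $T_0$ and $T_1$. Let $p^*$ be $p$ with the constraint $h^*$. Take $q\le p^*$ forcing some
$\psi^\e$, with as few blocks as possible. If $q$ has more than one block, its stem has the form
$s+(\nu,e,d)$ with $\nu\in\Dom(h^*)$ and $d\supseteq h^*(\nu)$. Then $s\in T_\e$. So some $(s,h)$
with $h\le h^*$ forces $\psi^\e$. This condition extends $p^*$ and has fewer blocks than $q$, a
contradiction. Thus $q\le^*p$.

\head{Case 2:} $p=(p_0,p_1)\in P(\delta,\beta)\times P(\beta,\alpha)$, where $p_1$ has one block. By
Case 1 and closure, direct extensions of $p_1$ decide $P(\beta,\alpha)$-names for subsets of
$\beta^+$.

In the extension by a generic $G_1\subseteq P(\beta,\alpha)$, the ground model poset
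$P(\delta,\beta)$ is still a union of $\beta$ sets of pairwise compatible conditions. So there is a
sequence $\lan(r_\zeta,\e_\zeta):\zeta<\beta\ran$ such that the $r_\zeta$ are predense in
$P(\delta,\beta)$, and for each $\zeta$ we have $(r_\zeta,u)\Vdash\psi^{\e_\zeta}$ for some
$u\in G_1$. As $|P(\delta,\beta)|\le2^\beta$, this sequence is coded by a subset of $\beta$. Let
$p'_1\le^*p_1$ decide a name for it. Then $(r_\zeta,p_1')\Vdash\psi^{\e_\zeta}$ for all $\zeta$. By
the induction hypothesis, some $p_0'\le^*p_0$ decides whether the generic contains an $r_\zeta$ with
$\e_\zeta=1$. Then $(p_0',p_1')$ decides $\psi^1$. \done{5.4}

\head{5.5 Lemma.} {\it The forcing $P=P(\omega,\kappa)$ preserves the regularity of $\kappa$.}

\head{Proof.} For $0<i<\kappa^+$ define $P^i$ like $P$, but allowing the last constraint to be in
$K^i_\kappa$. So $P\subseteq P^i$, the two posets have the same stems, and $P^i$ is
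$P(\omega,\kappa)$ as computed in $M_i={\rm Ult}(V,U(\kappa,i))$. We first prove:
\begin{enumerate}
\item[$(*)$] Let $O\subseteq P$ be dense open, and let $Z$ be the set of stems of members of $O$.
Then for all large enough $i<\kappa^+$, the conditions with stem in $Z$ are dense in $P^i$.
\end{enumerate}
For stems, write $s'\le^*s$ if they have the same points and each collapse and constraint of $s'$
is at least as strong as that of $s$. Call $s$ {\em $i$-good} if for all $s'\le^*s$ and
$e\in K^i_\kappa$, the condition $s'\conc e$ has an extension in $P^i$ with stem in $Z$. An $i$-good
stem is $i'$-good for $i'>i$: given $e\in K_\kappa^{i'}$, take an extension in $P^i$ with stem
$t\in Z$ and replace it by $t\conc e$. Let $T$ be the set of stems which are $i$-good for some $i$.
There are only $\kappa$ stems, so one $i^*<\kappa^+$ serves for all of $T$. As $O$ is open,
$Z\subseteq T$. Clearly $T$ satisfies (T1).

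For (T2), suppose $t_\nu=s+(\nu,e_\nu,h_{\xi_0}(\nu))\in T$ for $U(\kappa,k)$-almost all $\nu$. We
show that $s$ is $i$-good for $i>\max\{k,i^*\}$. Let $s'\le^*s$ and $e\in K^i_\kappa$; we may assume
$s'\conc e=(s',e)$. Let $\xi\ge\xi_0$ bound $e$. Since $k<i$, there is $\nu\in\Dom(e)$ such that
$t_\nu\in T$, $e|\nu\in K_\nu$, and $h_\xi(\nu)$ extends both $e(\nu)$ and $h_{\xi_0}(\nu)$. Take
$e'\in K_\nu$ below $e_\nu$ and $e|\nu$, and put $t'=s'+(\nu,e',h_\xi(\nu))$. Then $t'\le^*t_\nu$ and
$t'\conc e\le s'\conc e$. As $t_\nu$ is $i$-good, $t'\conc e$ has the required extension.

Take $h^*$ from 5.3. Let $i\ge i^*$ and $(s,e)\in P^i$, where $s=(r,c)$. Some extension of
$s\conc h^*$ is in $O$, so its stem is in $T$. Using 5.3, remove from this stem the points above
$\beta(s)$, one at a time, starting with the largest. We get $(r',c')\in T$ with $r'\le r$ and
$c'\supseteq c$. Then $(r',c')\conc e$ extends $(s,e)$ and has an extension with stem in $Z$. This
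proves $(*)$.

Now let $\dot f$ name a function from $\sigma<\kappa$ to $\kappa$, and let $p=(s,h)\in P$. For
$\zeta<\sigma$ let $O_\zeta$ be the set of conditions deciding $\dot f(\zeta)$, and $Z_\zeta$ the set
of their stems. For $t\in Z_\zeta$ fix $(t,h^{t,\zeta})\in O_\zeta$. Let $\cal K$ consist of $h$ and
all the $h^{t,\zeta}$. As $|{\cal K}|\le\kappa$, some $\xi$ bounds all members of $\cal K$. Choose $i$
as in $(*)$ for all the $O_\zeta$, and let $j:V\to M_i$ be the ultrapower map. The set $j[{\cal K}]$
is in $M_i$. By (K1) in $M_i$ it has a lower bound $h^+\in j(K_\kappa)$ with domain above $\kappa$.
Let
\[u=\lan(j(\kappa),\ j(h_\xi)(\kappa),\ h^+)\ran .\]
For $h'\in\cal K$ we have $j(h')\rest\kappa=h'$ and $j(h')(\kappa)\subseteq j(h_\xi)(\kappa)$. So if
$(t,h')\in P$, $(t,e)\in P^i$ and $e\le h'$, then $(t,e)\conc u\le j((t,h'))$ in $j(P)$. In
particular $p\conc u\le j(p)$.

Fix $\zeta<\sigma$. By $(*)$ and (K1), the conditions $q=(t,e)$ with $t\in Z_\zeta$ and
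$e\le h^{t,\zeta}$ are dense in $P^i$. For each of them $q\conc u$ forces $j(\dot f)(\zeta)<\kappa$.
By the factorization of $j(P)$ at $\kappa$, $p\conc u$ forces that the range of $j(\dot f)$ is
included in $\kappa$, and so is bounded in $j(\kappa)$. By elementarity, some extension of $p$ forces
that the range of $\dot f$ is bounded in $\kappa$. \done{5.5}

\section{The two scales}

Let $G\subseteq P(\omega,\kappa)$ be generic over $V$. Let $C$ be the set of points below $\kappa$ of
conditions in $G$. For $\beta\in C$ let $G_\beta$ be the induced generic subset of $P(\omega,\beta)$.
In this section $\nu^+$ and $\nu^{++}$ are always computed in $V$.

\head{6.1 Claim.} {\it 1) If $\alpha\in C\cup\{\kappa\}$ and $o(\alpha)>0$, then $C\cap\alpha$ is
unbounded in $\alpha$, and every $A\in F_\alpha$ includes an end segment of $C\cap\alpha$.
Conversely, every accumulation point $\alpha<\kappa$ of $C$ belongs to $C$ and has $o(\alpha)>0$.

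2) For $\beta\in C\cup\{\omega\}$, both $\beta^+$ and $\beta^{++}$ are cardinals in $V[G]$, and there
$2^{\beta^+}=\beta^{++}$. For $\beta\in C$, every subset of $\beta$ in $V[G]$ belongs to
$V[G_\beta]$.

3) The uncountable cardinals of $V[G]$ below $\kappa$ are the accumulation points of $C$, which are
strong limits, and the $\beta^+,\beta^{++}$ for $\beta\in C\cup\{\omega\}$. In $V[G]$ each such
$\beta^+$ is odd and each such $\beta^{++}$ is even.

4) In $V[G]$, $\kappa$ is inaccessible and {\rm CH} holds.}

\head{Proof.} 1) Below a condition having $\alpha$ as a point, we can insert arbitrarily large points
below $\alpha$, and we can restrict the constraint at $\alpha$ to $A$. For the converse, let
$\omega<\gamma<\kappa$, and consider the block of a condition with
$\alpha_{\ell-1}<\gamma\le\alpha_\ell$. Unless $\gamma=\alpha_\ell$ and $o(\gamma)>0$, we can make the
domain of its constraint disjoint from $\gamma$. This forces $C\cap\gamma\subseteq\alpha_{\ell-1}+1$.

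2) For $\beta=\omega$ use 5.4. For $\beta\in C$ write $V[G]=V[G^\beta][G_\beta]$, with $G^\beta$
generic for $P(\beta,\kappa)$. By 5.4, $V[G^\beta]$ has no new subsets of $\beta^+$. So in it
$\beta^+,\beta^{++}$ are cardinals and $2^{\beta^+}=\beta^{++}$. There $P(\omega,\beta)$ is still
$\beta^+$-c.c.\ and of size at most $2^\beta$. Hence it preserves these cardinals, and counting nice
names gives $2^{\beta^+}=\beta^{++}$ in $V[G]$. A nice name in $V[G^\beta]$ for a subset of $\beta$ is
coded by a subset of $\beta$, so it is in $V$.

3) Let $\beta<\alpha$ be consecutive in $C\cup\{\omega\}$. By 1), $o(\alpha)=0$, so the collapses in
the block of $\alpha$ give a generic for $\Col(\beta^{++},\alpha)$. Hence $|\alpha|=\beta^{++}$ in
$V[G]$, and the cardinal following $\beta^{++}$ is $\alpha^+$. Together with 1) and 2) this gives the
list of cardinals and the strong limit property. The parity follows by induction on $\beta$.

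4) Use 2), 5.5, and the fact that no subset of $\omega_1$ is added. \done{6.1}

\head{6.2 Claim.} {\it Every accumulation point $\alpha<\kappa$ of $C$ is singular in $V[G]$.}

\head{Proof.} We have $0<o(\alpha)<\alpha^+$. In $V$ fix a map $u$ from $\alpha$ onto $o(\alpha)$. For
$i<o(\alpha)$ let
\[X_i=\{\nu\in{\rm In}_\alpha:i\in u[\nu]\mbox{ and }o(\nu)=\otp(u[\nu]\cap i)\}.\]
These sets are pairwise disjoint. Both sides of the displayed equation represent $i$ modulo
$U(\alpha,i)$, so $X_i\in U(\alpha,i)$. By 6.1(1) their union includes an end segment of
$C\cap\alpha$.

Suppose $\alpha$ is regular in $V[G]$. Then $C\cap\alpha$ is a club. The map sending $\nu\in X_i$ to
$\min u^{-1}\{i\}$ is regressive, so $C\cap X_i$ is stationary for some $i$. The set
\[A=\{\nu\in{\rm In}_\alpha:\nu\notin X_i,\mbox{ or }\nu\setminus X_i\in U(\nu,k)
\mbox{ for all }k<o(\nu)\}\]
belongs to $U(\alpha,k)$ for $k\ne i$, and by (K4) also to $U(\alpha,i)$. So it includes an end
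segment of $C\cap\alpha$. Choose $\nu\in C\cap X_i\cap A$ which is an accumulation point of
$C\cap X_i$. Then $o(\nu)>0$ and $\nu\setminus X_i\in F_\nu$. This contradicts 6.1(1) at $\nu$.
\done{6.2}

\head{6.3 Lemma.} {\it Let $\alpha<\kappa$ be an accumulation point of $C$, and let $\ell\in\{1,2\}$.
In $V[G]$ the set $\{\nu^{+\ell}:\nu\in C\cap\alpha\}$ carries a scale of length $\alpha^{+\ell}$.}

\head{Proof.} Let $\Gamma$ be the product $\prod_{\nu\in{\rm In}_\alpha}\nu^{+\ell}$ as computed in $V$.
By 6.1(1), an inequality modulo $F_\alpha$ holds on an end segment of $C\cap\alpha$. Also
$\alpha^{+\ell}$ is regular in $V[G]$. So it suffices to prove the following two statements.
\begin{enumerate}
\item[$(*)_1$] In $V$, $\Gamma$ has a strictly increasing cofinal sequence of length $\alpha^{+\ell}$
modulo $F_\alpha$.
\item[$(*)_2$] For every $f\in\prod_{\nu\in C\cap\alpha}\nu^{+\ell}$ in $V[G]$ there is $g\in\Gamma$
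with $f(\nu)<g(\nu)$ for all large enough $\nu\in C\cap\alpha$.
\end{enumerate}

\noindent{\it Proof of $(*)_1$.} Let $\ell=1$. For $0<\xi<\alpha^+$ fix a map $u_\xi$ from $\alpha$ onto
$\xi$ and put $g_\xi(\nu)=\otp(u_\xi[\nu])$. Then $g_\xi$ represents $\xi$ modulo every $U(\alpha,i)$.
Any $g\in\Gamma$ represents an ordinal below $\alpha^+$ modulo each $U(\alpha,i)$. As
$o(\alpha)<\alpha^+$, one $\xi$ is above all these ordinals.

Let $\ell=2$. Let $g_\xi(\nu)$ be the length of the sequence $h^\alpha_\xi(\nu)$. By 4.3(a) the $g_\xi$
are non-decreasing modulo $F_\alpha$. Given $g\in\Gamma$, apply 4.3(b) to the demand that the length
exceed $g(\nu)$. It follows that $g<g_\xi$ modulo $F_\alpha$ for some $\xi$. So a subsequence of length
$\alpha^{++}$ is strictly increasing and cofinal.
\smallskip

\noindent{\it Proof of $(*)_2$.} Extend $f$ by zero to ${\rm In}_\alpha$. By 6.1(2) it has a
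$P(\omega,\alpha)$-name $\dot f$. We may assume that $\dot f(\nu)<\nu^{+\ell}$ is forced for every
$\nu$.

Fix $\nu\in{\rm In}_\alpha$, and identify the conditions having $\nu$ as a point with the pairs
$(r,u)\in P(\omega,\nu)\times P(\nu,\alpha)$. In the extension by a generic $G'\subseteq P(\nu,\alpha)$,
consider the set of $\gamma$ such that $(r,u)\Vdash\dot f(\nu)=\gamma$ for some $r$ and some $u\in G'$.
Each such $\gamma$ is determined by the stem of $r$, so there are at most $\nu$ of them. By 5.4, $\nu^+$
and $\nu^{++}$ are still regular, so the set is bounded in $\nu^{+\ell}$. An ordinal below $\nu^{++}$ is
coded by a subset of $\nu^+$. So by 5.4 every $u\in P(\nu,\alpha)$ has a direct extension deciding a
bound.

Let $D(\nu)$ be the set of $d\in\Col(\nu^{++},\alpha)$ for which there are $e$ and $\gamma<\nu^{+\ell}$
such that $\lan(\alpha,d,e)\ran\in P(\nu,\alpha)$ and
\[(r,\lan(\alpha,d,e)\ran)\Vdash\dot f(\nu)<\gamma\quad\mbox{for all }r\in P(\omega,\nu).\]
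We have shown that $D$ is a demand. By 4.3(b) there is $h\in K_\alpha$ with $h(\nu)\in D(\nu)$ for all
$\nu\in\Dom(h)$. Let $e_\nu$ and $g(\nu)$ be witnesses, and let $g$ be zero elsewhere. By (K1) and (K2)
there is $h'\le h$ in $K_\alpha$ with $h'\rest(\nu,\alpha)\le e_\nu$ for all $\nu\in\Dom(h)$.

By density, $G_\alpha$ contains a condition $p=(s,h'')$ with $h''\le h'$. Suppose $q\le p$ has a point
$\nu$ with $\beta(s)<\nu<\alpha$. Then the part of $q$ above $\nu$ extends $\lan(\alpha,h(\nu),e_\nu)\ran$,
so $q\Vdash\dot f(\nu)<g(\nu)$. Hence $f(\nu)<g(\nu)$ for all $\nu\in C\cap(\beta(s),\alpha)$.
\done{6.3}

\head{6.4 Conclusion.} {\it The model $W=(V_\kappa)^{V[G]}$ satisfies ${\rm ZFC}+{\rm CH}+\Par$. Hence
Theorem {\rm0.1} holds.}

\head{Proof.} ZFC and CH hold by 6.1(4). By 6.1(3), the uncountable limit cardinals of $W$ are the
accumulation points $\mu<\kappa$ of $C$, and they are strong limits. They are singular by 6.2. Up to a
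finite set, $S_\mu^\ell$ is $\{\nu^{+\ell}:\nu\in C\cap\mu\}$, and $\mu^+,\mu^{++}$ are the same in $W$
as in $V$. So 6.3 gives $\Par$. Now apply 3.3 and 3.4. \done{6.4}

\head{6.5 Discussion.} 1) In our model $2^\chi=\chi^+$ for every odd $\chi$. So we do not get the optional
addition to \cite[Question 8.3]{Sh620}, that $2^\chi=\chi^{++}$ for all $\chi$.

2) The proof of 2.4 uses the coordinates of the algebras $\B(T)$. We do not know whether it is consistent
that every regular $\lambda>2^{\aleph_0}$ is a precaliber of every c.c.c.\ Boolean algebra.

3) We have made no attempt to minimize the large cardinal assumption.

\end{document}
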